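\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mp}{\mathfrak M_+(\partial\Omega)}
\newcommand{\Remark}{\medskip\noindent\textit{Remark. }}
\title{\bf Boundary value problems with measures and singular potentials:
well-posedness and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V\ge0$ be locally bounded in a bounded smooth domain of $\R^N$. V\'eron
and Yarur gave an integral condition on $V$ under which $-\Delta u+Vu=0$ can be
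solved with any Radon measure as boundary value. We prove that the same
condition forces every positive solution to arise in this way if $N\le4$, and
that it does not if $N\ge5$. We determine exactly which Orlicz bounds on $V$
restore the conclusion, and under these bounds we obtain two-sided exponential
estimates of the Poisson kernel. For arbitrary $V$ we give a necessary and
sufficient condition for weak* stability. When $N=2$, and only then, it
characterizes the potentials for which the solution map is a homeomorphism from
the positive measures onto the nonnegative solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout the paper $\Om\subset\R^N$, $N\ge2$, is a bounded smooth domain,
$\delta(x)=\operatorname{dist}(x,\bd)$, and $V\in L^\infty_{loc}(\Om)$ is
nonnegative. We are interested in the correspondence between measures and
solutions defined by
\begin{equation}\label{P}
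\begin{cases}
-\Delta u+Vu=0&\text{in }\Om,\\
u=\mu&\text{on }\bd.
\end{cases}
\end{equation}
A function $u$ solves \eqref{P} if $u$ and $Vu\delta$ are integrable and
\[
\int_\Om(-u\Delta\zeta+Vu\zeta)\,dx=-\int_{\bd}\frac{\partial\zeta}{\partial\mathbf n}\,d\mu
\]
for all $\zeta\in C^1(\overline\Om)$ which vanish on $\bd$ and have a bounded
Laplacian. There is at most one such function, and it determines $\mu$. If it
exists, it is denoted by $u_\mu$, and $\mu$ is called \emph{good}. Let $\Mp$ be
the cone of nonnegative Radon measures on $\bd$, and suppose that all its
elements are good. We then say that \eqref{P} is
\begin{itemize}
\item \emph{complete} if $\mu\mapsto u_\mu$ is a bijection from $\Mp$ onto the
cone of all nonnegative solutions of $-\Delta u+Vu=0$ in $\Om$;
\item \emph{stable} if $u_{\mu_n}\to u_\mu$ locally uniformly whenever
$\mu_n\to\mu$ weakly* in $\Mp$.
\end{itemize}

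Let $G$ and $K$ be the Green and Poisson kernels of $-\Delta$ in $\Om$, and
$G_V$, $K_V$ those of $-\Delta+V$. We fix a point $x_0\in\Om$. V\'eron and
Yarur \cite{VY} proved that $K_V(x_0,y)>0$ wherever
$\int_\Om K(x,y)V\delta\,dx$ is finite, and that positive measures carried by
such points are good. In particular every measure is good if
\begin{equation}\label{sub}
\sup_{y\in\bd}\int_\Om K(x,y)V(x)\delta(x)\,dx<\infty.
\end{equation}
Under the stronger hypothesis
\begin{equation}\label{ui}
\lim_{|E|\to0}\ \sup_{y\in\bd}\int_E K(x,y)V(x)\delta(x)\,dx=0
\end{equation}
they obtained stability, and also completeness if $N=2$. For $N\ge3$ their
completeness theorem needs a condition with poles inside the domain:
\begin{equation}\label{ui3}
\lim_{|E|\to0}\ \sup_{0<\delta(z)\le\ep_0}
\int_E V(x)\frac{(\delta(x)-\delta(z))_+^2}{|x-z|^N}\,dx=0.
\end{equation}

When $\delta^2V$ is bounded, Ancona proved that the Martin boundary of
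$-\Delta+V$ is $\bd$ \cite{An87}, and that the above condition for
$K_V(x_0,y)>0$ is also necessary \cite{An12}. The Martin boundary is likewise
preserved by the semismall perturbations of Murata \cite{Mu97}; see the survey
\cite{Pi}. For general $V$, Ponce and Wilmet \cite{PW} reduced the description
of good measures to that of good Dirac masses. The hypotheses of
\cite{An87,An12,Mu97}, like \eqref{ui3}, restrict the concentration of $V$ on
arbitrarily small interior balls. Conditions \eqref{sub} and \eqref{ui} do not,
and they yield no Harnack inequality with a uniform constant. Whether they imply
completeness turns out to depend on the dimension (Corollary \ref{main} and
Theorem \ref{counter}).

\medskip\noindent{\it 1- If $N\le4$ and \eqref{sub} holds, problem \eqref{P} is
complete. If $N\ge5$, there is in every $\Om$ a potential satisfying \eqref{ui}
for which some positive solution is not even integrable.}

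\medskip
This is the case $\Phi(s)=s$ of a statement valid in all dimensions. Let
$\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with
$\Phi(0)=0$. We write $V\in\mathcal V_\Phi$ if
\[
\sup_{x\in\Om}\ \delta(x)^{-N}\int_{B_{\delta(x)/2}(x)}\Phi(\delta^2V)\,dz<\infty.
\]

\noindent{\it 2- Problem \eqref{P} is complete for every $V\in\mathcal V_\Phi$
satisfying \eqref{sub} if and only if}
\begin{equation}\label{test}
\int_1^\infty\Phi(t^2)^{-\frac2{N-1}}\,dt<\infty.
\end{equation}
For $\Phi(s)=s^p$, $p\ge1$, this means $p>(N-1)/4$, whereas the classical
Harnack inequality asks for $p>N/2$. For $N=5$ and
$\Phi(s)=s\log^\alpha(e+s)$ it means $\alpha>2$.

Next we replace \eqref{sub} and \eqref{ui} by conditions which are also
necessary. Put $Q_x=B_{\delta(x)/12}(x)$, and let $tQ_x$ be the concentric ball
with $t$ times the radius. Using the capacity of Dal Maso and Mosco \cite{DM},
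we set
\begin{equation}\label{cap}
c_V(x)=\delta(x)^{2-N}\min\Big\{\int_{2Q_x}|\nabla\psi|^2+\int_{Q_x}V\psi^2:\
\psi-1\in H^1_0(2Q_x)\Big\}
\end{equation}
and
\[
W_V(y)=\int_\Om\frac{c_V(x)}{|x-y|^N}\,dx,\qquad
\omega_V(\ep)=\sup_{y\in\bd}\int_{\{\delta<\ep\}}\frac{c_V(x)}{|x-y|^N}\,dx.
\]
The first integral is the analogue of the Whitney sums which test minimal
thinness \cite{Ai}. In Sections 4 and 5 we prove the following, except for the
last assertion, which is Theorem \ref{counter3}.

\medskip\noindent{\it 3- If $V\in\mathcal V_\Phi$ and \eqref{test} holds, then
\begin{equation}\label{two}
C^{-1}e^{-CW_V(y)}\le K_V(x_0,y)\le Ce^{-W_V(y)/C}\qquad\forall y\in\bd,
\end{equation}
and \eqref{P} is complete if and only if $W_V$ is bounded.}

\medskip\noindent{\it 4- For arbitrary $V$ and $N$, problem \eqref{P} is stable
if and only if
\begin{equation}\label{uw}
\lim_{\ep\to0}\omega_V(\ep)=0.
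\end{equation}
If $N=2$, this holds if and only if $\mu\mapsto u_\mu$ is a homeomorphism from
$\Mp$ onto the cone of nonnegative solutions. If $N\ge3$, a stable problem need
not be complete.}

\medskip
We do not obtain a characterization of completeness alone for arbitrary $V$.

The key step is Theorem \ref{int}, which provides a Harnack inequality for
quotients of solutions. It combines Domar's iteration for subharmonic functions
\cite{Do} with a choice of good spheres; the latter device also produces the
number $N-1$ in the work of Bella and Sch\"affner \cite{BS} on degenerate
equations. The passage to the boundary follows the scheme of De Silva and Savin
\cite{DS}. The upper bound in \eqref{two} uses an iteration over scales, as
Ancona does in the appendix of \cite{VY}. The lower bound is known with the
larger quantity $\int_\Om K(x,y)V\delta\,dx$ in place of $W_V(y)$ \cite{GH}.
For an isolated singularity in the plane, related theorems are due to Nakai
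\cite{Na1,Na2}. Our counterexamples live in thin tubes, as do those for
degenerate equations in \cite{AAKT}.

\section{The interior estimates}

From now on a \emph{solution} in an open subset of $\Om$ is a continuous weak
solution of $-\Delta u+Vu=0$. It belongs to $W^{2,q}_{loc}$ for all $q<\infty$,
and its positive part is subharmonic. For a positive solution $v$ we put
$\bar v(x)=\sup_{Q_x}v$. We write $B_r=B_r(0)$.

\begin{definition}
The potential $V$ has property {\rm(H)} if there is a constant $H$ such that,
for every $x\in\Om$, every positive solution $v$ in $6Q_x$ and every solution
$f$ in $6Q_x$,
\begin{align}
\sup_{3Q_x}v&\le H\,\bar v(x),\label{H1}\\
f&\le H\Big(\sup_{2Q_x}f_+\Big)\frac{v}{\bar v(x)}\quad\text{in }Q_x.\label{H2}
\end{align}
\end{definition}

No pointwise lower bound on $v/\bar v(x)$ is required here. For $x\in\Om$ and
$R=\delta(x)/12$, let $V_x(\xi)=R^2V(x+R\xi)$, $\xi\in B_6$.

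\begin{definition}
The potential $V$ satisfies condition {\rm(D)} if there are numbers
$\lambda_k\ge1$ with $\sum_{k\ge0}2^{-k}\lambda_k<\infty$ and the following
property. For every $x\in\Om$ we have $\int_{B_6}V_x\le\lambda_0^2$, and there
is a compact set $\Gamma\subset[1,4]$ of measure at least $5/2$ such that
\[
\int_{B_{2^{1-k}}(z)}V_x\le2^{-k(N-2)}\lambda_k^2\qquad\text{whenever }|z|\in\Gamma,\ k\ge0.
\]
\end{definition}

\begin{theorem}\label{int}
Condition {\rm(D)} implies property {\rm(H)}, with $H$ depending only on $N$
and $(\lambda_k)$.
\end{theorem}

\begin{proof}
We rescale $6Q_x$ to $B_6$, and normalize $v$ so that $w=\log v$ has mean zero
on $B_1$. Then $\sup_{B_1}v\ge1$.

\emph{Step 1: $|w|$ is seldom large near a good sphere.} Multiplying
$\Delta w+|\nabla w|^2=V_x$ by $\eta^2$, where $\eta\in C_c^\infty(B_6)$, we get
\[
\int|\nabla w|^2\eta^2\le2\int V_x\eta^2+4\int|\nabla\eta|^2.
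\]
By Poincar\'e's inequality, $\int_{B_5}|w|\le C\lambda_0$, and for
$|z|\in\Gamma$ the mean oscillation of $w$ on $B_{2^{-k}}(z)$ is at most
$C\lambda_k$. Summing over the scales, the mean of $|w|$ on this ball is at
most $t_k/8$, where $t_k=C_N(\lambda_0+\dots+\lambda_k)$. For an integer $n$
with $t_k\le n<t_{k+1}$, put $r_n=2^{-k}$. Then
\begin{equation}\label{thin}
|\{|w|>n\}\cap B_{r_n}(z)|\le\tfrac18|B_{r_n}(z)|\qquad\text{if }|z|\in\Gamma,\ n\ge t_0.
\end{equation}
Moreover $\sum r_n\le\sum_k2^{-k}(C_N\lambda_{k+1}+1)<\infty$. We fix an
integer $n_0\ge t_0$ with $\sum_{n\ge n_0}r_n<1/2$.

The function $\rho\mapsto|\Gamma\cap[3,\rho]|$ is nondecreasing and
$1$-Lipschitz, and on $\Gamma\cap[3,4]$ it takes every value in $[0,1/2]$. Let
$\rho_n\in\Gamma\cap[3,4]$ be a point where it equals $\sum_{n_0\le i<n}r_i$.
Similarly, choose $\sigma_n\in\Gamma\cap[1,2]$ with
$|\Gamma\cap[1,\sigma_n]|=\sum_{i\ge n}r_i$. Then
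\[
\rho_n+r_n\le\rho_{n+1},\qquad\sigma_{n+1}+r_n\le\sigma_n\qquad(n\ge n_0).
\]

\emph{Step 2: proof of \eqref{H1}.} The maximum $M_n$ of $v$ on
$\overline B_{\rho_n}$ is attained at some $z$ with $|z|=\rho_n$. The mean
value inequality on $B_{r_n}(z)$ and \eqref{thin} give
$M_n\le e^n+M_{n+1}/8$. The sequence $(M_n)$ is bounded, since $v$ is
continuous on $\overline B_4$. Therefore
\begin{equation}\label{sup}
\sup_{B_3}v\le M_{n_0}\le e^{n_0}\sum_{j\ge0}(e/8)^j\le2e^{n_0}.
\end{equation}

\emph{Step 3: proof of \eqref{H2}.} Assume $f\le1$ in $B_2$. Put
$a_n=8^{n_0-n}$, $T_{n_0}=0$ and $T_{n+1}=T_n+e^na_n$. We claim that
$f\le T_nv+a_n$ in $B_{\sigma_n}$. This is clear for $n=n_0$. If it holds for
$n$, the subharmonic function $g=(f-T_{n+1}v)_+$ satisfies
$g\le a_n(1-e^nv)_+$ in $B_{\sigma_n}$. In this ball it is thus at most $a_n$,
and it vanishes where $w\ge-n$. By \eqref{thin}, $g\le a_n/8$ on
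$\partial B_{\sigma_{n+1}}$, and hence in $B_{\sigma_{n+1}}$. This proves the
claim. Letting $n\to\infty$, we find $f\le2e^{n_0}v$ in $B_1$. In view of
\eqref{sup}, property (H) holds with $H=4e^{2n_0}$.
\end{proof}

\begin{proposition}\label{orlicz}
If $V\in\mathcal V_\Phi$ and \eqref{test} holds, then $V$ satisfies {\rm(D)}.
\end{proposition}

\begin{proof}
We have $\int_{B_6}\Phi(V_x)\le a$, with $a$ independent of $x$. Let $m$ be the
image of the measure $\Phi(V_x)\,d\xi$ under $\xi\mapsto|\xi|$. By the
one-dimensional maximal theorem, the open set of those $\rho$ such that
$m((\rho-s,\rho+s))>Cas$ for some $s>0$ has measure at most $1/2$, if $C$ is a
large absolute constant. Let $\Gamma$ be its complement in $[1,4]$. For
$|z|\in\Gamma$, Jensen's inequality shows that the mean of $V_x$ on
$B_{2^{1-k}}(z)$ is at most $\tau_k^2$, where $\Phi(\tau_k^2)=b\,2^{k(N-1)}$
and $b=b(N,a)$. It also bounds $\int_{B_6}V_x$. So we may take
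$\lambda_k=C'(1+2^{-k}\tau_k)$, because
\[
\sum_k4^{-k}\tau_k=\int_0^\infty\sum_{k:\,\tau_k>t}4^{-k}\,dt
\le\frac43\int_0^\infty\min\Big\{1,\Big(\frac b{\Phi(t^2)}\Big)^{\frac2{N-1}}\Big\}\,dt<\infty.
\qedhere
\]
\end{proof}

\Remark Hypothesis \eqref{ui3} also implies (D). Indeed, it makes the integrals
in \eqref{ui3} uniformly bounded for $E=\Om$. Given a ball $B_\rho(\xi)$ with
$4\rho\le\delta(\xi)\le\ep_0$, take $z$ at distance $2\rho$ from $\xi$ on a
shortest segment from $\xi$ to $\bd$. This gives
$\int_{B_\rho(\xi)}V\le C\rho^{N-2}$, so (D) holds with $\lambda_k$ constant.
By Fatou's lemma \eqref{ui3} implies \eqref{sub} as well. Corollary \ref{main}
below therefore contains the completeness theorems of \cite{VY} in every
dimension.

\section{Representation formula}

In this section $V$ has property (H), and the constants depend only on $\Om$,
$x_0$ and $H$. For $y\in\bd$ let $A_r(y)=y-r\mathbf n(y)$. Since $\Om$ is
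smooth, there are $\kappa\ge20$, $\theta\in(0,1)$ and
$r_0<\delta(x_0)/\kappa$ such that the following facts hold for $r\le r_0$.
\begin{itemize}
\item $\delta(A_r(y))=r$, and $\Om\cap\partial B_r(y)$ is connected.
\item If $x\in\Om$ and $\delta(x)<r$, then $|B_{2r}(x)\cap\Om|\le\theta|B_{2r}(x)|$.
\item Each $x\in\Om\cap B_{10r}(y)$ is joined to $A_r(y)$ by a chain of at most
$\kappa\log(20r/\delta(x))$ points $z_i$, with $z_{i+1}\in Q_{z_i}$ and
$6Q_{z_i}\subset B_{\kappa r}(y)$.
\end{itemize}
If $z'\in Q_z$, then $Q_{z'}\subset3Q_z$ and $Q_z\subset3Q_{z'}$. Hence, by
\eqref{H1}, there is $\beta>0$ such that any positive solution $v$ in
$\Om\cap B_{\kappa r}(y)$ satisfies
\begin{equation}\label{chain}
C^{-1}\Big(\frac{\delta(x)}r\Big)^\beta\le\frac{\bar v(x)}{\bar v(A_r(y))}
\le C\Big(\frac r{\delta(x)}\Big)^\beta\qquad\forall x\in\Om\cap B_{10r}(y).
\end{equation}

\begin{proposition}\label{bhp}
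Let $r\le r_0$ and $A=A_r(y)$. Let $u$, $v$ be positive solutions in
$\Om\cap B_{\kappa r}(y)$, and assume that $u$ vanishes continuously on
$\bd\cap B_{\kappa r}(y)$. Then
\[
u\le C\bar u(A)\ \text{ in }\Om\cap B_{8r}(y),\qquad
\frac u{\bar u(A)}\le C\frac v{\bar v(A)}\ \text{ in }\Om\cap B_r(y).
\]
\end{proposition}

\begin{proof}
After scaling, $y=0$, $r=1$ and $\bar u(A)=\bar v(A)=1$. Let $g\ge0$ be
subharmonic in $B_\rho$, $1<\rho\le9$, and vanish outside
$\{x\in\Om:\delta(x)<4^{-n-1}\}$. Applying $2^n$ times the mean value
inequality on balls of radius $2\cdot4^{-n-1}$, we obtain
\begin{equation}\label{strip}
\sup_{B_{\rho-2^{-n-1}}}g\le\theta^{2^n}\sup_{B_\rho}g.
\end{equation}
The functions to which we apply this are extended by zero outside $\Om$.

Let $M_n$ be the supremum of $u$ in $B_{9-2^{-n}}$. By \eqref{chain} we may
take $g=(u-C4^{(n+1)\beta})_+$, so that
$M_n\le C4^{(n+1)\beta}+\theta^{2^n}M_{n+1}$. As $(M_n)$ is bounded,
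$M_0\le C\sum_n4^{(n+1)\beta}\theta^{2^n-1}<\infty$. This is the first estimate.

Dividing by a constant, we now assume $u\le1$ in $\Om\cap B_8$. Put
$a_n=\theta^{2^n-1}$, $\sigma_0=4$ and
$\sigma_{n+1}=\sigma_n-4^{-n}-2^{-n-1}$; then $\sigma_n>1$. We construct an
increasing sequence $(T_n)$ such that, in $\Om\cap B_{\sigma_n}$,
\begin{equation}\label{ind}
u\le T_nv+a_n\ \text{ everywhere},\qquad u\le T_nv\ \text{ where }\delta\ge4^{-n}.
\end{equation}
For $n=0$ this follows from \eqref{H2} and \eqref{chain}, with $T_0=C$. Assume
\eqref{ind}, and let $x\in\Om\cap B_{\sigma_n-4^{-n}}$ satisfy
$4^{-n-1}\le\delta(x)<4^{-n}$. Then $2Q_x\subset B_{\sigma_n}$, and \eqref{H2}
with $f=u-T_nv$ gives $u(x)\le T_{n+1}v(x)$, where
$T_{n+1}=T_n+Ca_n4^{(n+1)\beta}$. Applying \eqref{strip} to
$(u-T_{n+1}v)_+$ in $B_{\sigma_n-4^{-n}}$, we get \eqref{ind} for $n+1$. Since
$(T_n)$ is bounded and $a_n\to0$, the second estimate follows.
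\end{proof}

\begin{corollary}\label{cross}
Let $r\le r_0$, and let $u$, $v$ be positive solutions in
$\Om\setminus\overline B_{r/4}(y)$ which vanish continuously on
$\bd\setminus\overline B_{r/4}(y)$. Then $u/u(x_0)\le Cv/v(x_0)$ in
$\Om\setminus B_r(y)$.
\end{corollary}

\begin{proof}
Let $\gamma=1/(8\kappa)$ and $z\in\Om\cap\partial B_r(y)$. The oscillation of
$\log(u/v)$ on $\Om\cap B_{\gamma r/12}(z)$ is at most $C$. If
$\delta(z)\ge\gamma r$, this follows from \eqref{H1} and \eqref{H2}. Otherwise
it follows from Proposition \ref{bhp}, used with the radius $2\gamma r$ at the
boundary point nearest to $z$. A bounded number of such balls cover the
connected set $\Om\cap\partial B_r(y)$, so $t\le u/v\le Ct$ on this set for
some $t>0$. By the maximum principle the same bounds hold in
$\Om\setminus B_r(y)$, which contains $x_0$.
\end{proof}

The deduction of the next result is classical \cite{An78}. We include it to
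show that no uniform pointwise Harnack inequality is needed.

\begin{theorem}\label{martin}
Assume {\rm(H)}. For each $y\in\bd$ there is exactly one positive solution
$M_V(\cdot,y)$ in $\Om$ which vanishes continuously on $\bd\setminus\{y\}$ and
equals $1$ at $x_0$. Every nonnegative solution in $\Om$ is equal to
$\int_{\bd}M_V(\cdot,y)\,d\nu(y)$ for a unique $\nu\in\Mp$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ both have the stated properties. By Corollary \ref{cross} with
$r\to0$, the number $t=\sup u/v\ge1$ is finite. If $t>1$, then $(tv-u)/(t-1)$
has the same properties, and so it is at least $v/C$. This contradicts the
definition of $t$. Thus $u\le v$, and $u=v$ by symmetry.

For $z\in\Om$ put $M_V(\cdot,z)=G_V(\cdot,z)/G_V(x_0,z)$. Since $V$ is locally
bounded, these functions have locally uniform cluster points as $z\to y$. By
Corollary \ref{cross}, any cluster point $M$ satisfies
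\begin{equation}\label{MG}
M(x)\,G_V(x_0,z)\le CG_V(x,z)\le CG(x,z)\qquad\text{if }|z-y|<r/4,\ |x-y|\ge r,
\end{equation}
for every $r\le r_0$. Hence $M$ vanishes on $\bd\setminus\{y\}$, and by
uniqueness $M_V(\cdot,z)$ converges as $z\to y$. The limits are minimal, again
by uniqueness. They are distinct for distinct $y$, by the maximum principle.
So the Martin boundary is $\bd$, and all its points are minimal. We conclude by
Martin's theorem, according to which each nonnegative solution is represented
by a unique finite measure on the minimal boundary \cite{Mu86,Pi}.
\end{proof}

\section{The capacitary estimates of the Poisson kernel}

Put $V_\ep=V\chi_{\{\delta>\ep\}}$ and $V^\ep=V-V_\ep$. We recall from
\cite[Section 4]{VY} that $K_{V_\ep}$ decreases to $K_V$ as $\ep\downarrow0$,
and that $K_V(\cdot,y)$ is a solution lying between $0$ and $K(\cdot,y)$.
Furthermore, for each $\mu\in\Mp$ there is a good measure $\mu^*$, with
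$0\le\mu^*\le\mu$ and $\mu^*=\mu$ if $\mu$ is good, such that
\begin{equation}\label{red}
u_{\mu^*}=\int_{\bd}K_V(\cdot,y)\,d\mu(y)=\int_{\bd}K_V(\cdot,y)\,d\mu^*(y).
\end{equation}
In particular, all positive measures are good if $K_V(x_0,\cdot)>0$ on $\bd$.
We shall use the standard bounds $K(x,y)\asymp\delta(x)|x-y|^{-N}$ and
$G(x,z)\le C\delta(x)\delta(z)|x-z|^{-N}$.

The function $c_V$ is nondecreasing in $V$. Choosing in \eqref{cap} a function
which vanishes on $Q_x$, we see that $c_V\le C(N)$. Choosing $\psi=1$ and using
Fubini's theorem, we get
\begin{equation}\label{WI}
W_V(y)\le C\int_\Om K(x,y)V(x)\delta(x)\,dx.
\end{equation}

\begin{proposition}\label{upper}
There are $c,r_1>0$, depending only on $\Om$ and $x_0$, such that for every $V$
and every $y\in\bd$,
\[
K_V(x_0,y)\le K(x_0,y)\exp\Big(-c\int_{\Om\cap B_{r_1}(y)}\frac{c_V(x)}{|x-y|^N}\,dx\Big).
\]
\end{proposition}

\begin{proof}
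By monotone convergence we may assume that $V$ has compact support. Let
$h=G(\cdot,x_0)$ and $g=G_V(\cdot,x_0)$. Near $\bd$ we have $h\asymp\delta$,
and $g/h$ is $C^1$ up to the boundary, with value $K_V(x_0,y)/K(x_0,y)$ at $y$.
For small $r$ put $m(r)=\sup_{\Om\cap B_r(y)}g/h\le1$ and $\psi=g/(m(r)h)$. In
$\Om\cap B_r(y)$ the function $P=h(1-\psi^2)$ is nonnegative, and
\[
-\Delta P=2h(|\nabla\psi|^2+V\psi^2).
\]
Choose a domain $U$ between $\Om\cap B_{r/2}(y)$ and $\Om\cap B_r(y)$ such that
$r^{-1}U$ is smooth, uniformly in $r$ and $y$. Let $\delta_U$ be the distance
to $\partial U$ and $G^U$ the Green kernel of $-\Delta$ in $U$. Then
$\int_UG^U(x,z)\delta_U(z)\,dz\le Cr^2\delta_U(x)$, and the uniform Hopf lemma
\cite[Lemma 3.2]{BC} reads $G^U(x,z)\ge cr^{-N}\delta_U(x)\delta_U(z)$. Now $P$
dominates the Green potential of $-\Delta P$ in $U$, and it is an increasing
limit of Green potentials. Hence
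\[
P(x)\ge cr^{-N}\delta_U(x)\int_U\delta_U\,(-\Delta P+r^{-2}P).
\]
Since $\delta_U=\delta$ in $\Om\cap B_{r/4}(y)$, we deduce that in this set
\begin{equation}\label{hopf}
1-\psi^2\ge cr^{-N}E,\qquad
E:=\int_{\Om\cap B_{r/4}(y)}\delta^2\big(|\nabla\psi|^2+V\psi^2+r^{-2}(1-\psi)^2\big).
\end{equation}

If $F\in C^1(\overline\Om)$ is supported close to $\bd$, integration of
$\operatorname{div}(\delta F^2\nabla\delta)$ yields the Hardy inequality
$\int F^2\le C\int\delta^2|\nabla F|^2$. Applied to $1-\psi$ times a cut-off
function, it gives $\int_{\Om\cap B_{r/6}(y)}(1-\psi)^2\le CE$.

For $x\in\Om\cap B_{r/8}(y)$ we have $2Q_x\subset B_{r/6}(y)$. Let $\eta$ be a
cut-off function supported in $2Q_x$ and equal to $1$ on $Q_x$. Testing
\eqref{cap} with $1-\eta(1-\psi)$, we find
\[
c_V(x)\le C\delta(x)^{-N}\int_{2Q_x}\big(\delta^2|\nabla\psi|^2+\delta^2V\psi^2+(1-\psi)^2\big).
\]
Integration in $x$ gives $\int_{\Om\cap B_{r/8}(y)}c_V\le CE$. By \eqref{hopf},
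\[
m(r/4)\le m(r)\exp\Big(-cr^{-N}\int_{\Om\cap B_{r/8}(y)}c_V\Big).
\]
It remains to multiply these inequalities for $r=8r_14^{-j}$, $j\ge0$.
\end{proof}

For the opposite estimate we vary the coupling constant. Let $V',V''\ge0$ be
bounded with compact support, and put $g_t=G_{V'+tV''}(\cdot,x_0)$ and
$K_t=K_{V'+tV''}(\cdot,y)$. The resolvent identity gives
\begin{equation}\label{der}
-\frac d{dt}K_t(x_0)=\int_\Om V''g_tK_t\,dx.
\end{equation}

\begin{lemma}\label{coupling}
Let $\ep\le\delta(x_0)/4$. Let $f_t=K_t$ for all $t$, or $f_t=K_t/K_t(x_0)$ for
all $t$. Assume that
\begin{equation}\label{prod}
\sup_{2Q_x}g_t\ \sup_{2Q_x}f_t\le b\,\frac{\delta(x)^2}{|x-y|^N}
\qquad\text{for }\delta(x)<2\ep,\ 0\le t\le1.
\end{equation}
Then
\[
\int_0^1\int_{\{\delta\le\ep\}}V''g_tf_t\,dx\,dt
\le C(N)\,b\int_{\{\delta<2\ep\}}\frac{c_{V''}(x)}{|x-y|^N}\,dx.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $\delta(x)<2\ep$. Let $J(t)$ be the minimum in \eqref{cap} for the
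potential $tV''$, and $\psi_t$ the minimizer. Then
$\Delta\psi_t=tV''\chi_{Q_x}\psi_t$ in $2Q_x$, and $g_t$, $f_t$ are
subsolutions of this equation. Thus $g_t\le\psi_t\sup_{2Q_x}g_t$, and likewise
for $f_t$. The function $J$ is concave and nondecreasing, $J(0)=0$, and
$J(s)\le J(t)+(s-t)\int_{Q_x}V''\psi_t^2$. So $J'(t)=\int_{Q_x}V''\psi_t^2$ for
almost every $t$, and
\[
\int_0^1\int_{Q_x}V''g_tf_t\le b\,\frac{\delta(x)^2J(1)}{|x-y|^N}
=b\,\frac{\delta(x)^Nc_{V''}(x)}{|x-y|^N}.
\]
We multiply by $\delta(x)^{-N}$, integrate over $\{\delta<2\ep\}$ and apply
Fubini's theorem.
\end{proof}

\begin{theorem}\label{kernel}
If $V$ satisfies {\rm(D)}, then \eqref{two} holds with $C$ independent of $y$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{upper}, because $c_V$ is bounded.
For the lower bound take $V'=0$, $V''=V_\eta$ with $\eta>0$, and
$f_t=K_t/K_t(x_0)=M_{tV_\eta}(\cdot,y)$. The potentials $tV_\eta$, $0\le t\le1$,
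satisfy (D) with the same sequence as $V$. The constants below are therefore
independent of $t$, $\eta$ and $y$.

We verify \eqref{prod} for $\ep=\delta(x_0)/4$. For $r\le r_0$, \eqref{MG} gives
\begin{equation}\label{fg}
f_t(\xi)\,\bar g_t(A_{r/8}(y))\le C\delta(\xi)r^{1-N}\qquad\text{if }|\xi-y|\ge r.
\end{equation}
By Proposition \ref{bhp} and \eqref{chain}, $g_t\le C\bar g_t(A_{r/8}(y))$ in
$\Om\cap B_{8r}(y)$. As $g_t$ is subharmonic there and vanishes on $\bd$, the
usual barrier gives $g_t\le C\bar g_t(A_{r/8}(y))\,\delta/r$ in
$\Om\cap B_{4r}(y)$. If $|x-y|\le2r_0$, we take $r=|x-y|/2$. Then
$2Q_x\subset B_{4r}(y)\setminus B_r(y)$, and \eqref{prod} follows. If
$|x-y|>2r_0$, we use \eqref{fg} with $r=r_0$ and the bounds
$G_V(\cdot,x_0)\le g_t\le G(\cdot,x_0)$. They show that $f_t,g_t\le C\delta$ in
$2Q_x$, which again gives \eqref{prod}.

On $\{\delta>\ep\}$ the potential $V$ is bounded, $f_t\le C$ by the classical
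Harnack inequality, and $g_t\le G(\cdot,x_0)$. So \eqref{der} and Lemma
\ref{coupling} yield
\[
\log\frac{K(x_0,y)}{K_{V_\eta}(x_0,y)}=\int_0^1\int_\Om V_\eta\,g_tf_t\,dx\,dt\le C+CW_V(y).
\]
Now let $\eta\to0$.
\end{proof}

\section{The subcritical case}

\subsection{The boundary trace}

\begin{theorem}\label{complete}
If $V$ has property {\rm(H)}, the following assertions are equivalent.

\smallskip\noindent(i) Problem \eqref{P} is complete.

\noindent(ii) Every positive solution in $\Om$ equals $u_\mu$ for some good $\mu\in\Mp$.

\noindent(iii) $\inf_{y\in\bd}K_V(x_0,y)>0$.

\smallskip\noindent If $V$ satisfies {\rm(D)}, they hold if and only if $W_V$ is bounded.
\end{theorem}

\begin{proof}
Put $p(y)=K_V(x_0,y)$. By Theorem \ref{martin},
$K_V(\cdot,y)=p(y)M_V(\cdot,y)$. Assume (iii). Then all positive measures are
good, and by \eqref{red} the solution represented by $\nu$ is $u_\mu$ with
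$\mu=p^{-1}\nu$. So (i) holds, and (i) clearly implies (ii).

Assume (ii). By \eqref{red} and the uniqueness in Theorem \ref{martin}, every
$\nu\in\Mp$ is of the form $p\mu$ with $\mu$ finite. Dirac masses show that
$p>0$ everywhere. If $p(y_j)\le2^{-j}$ for some sequence $(y_j)$, the measure
$\nu=\sum2^{-j}\delta_{y_j}$ is not of this form. This proves (iii). The last
statement follows from Theorems \ref{int} and \ref{kernel}.
\end{proof}

\begin{corollary}\label{main}
Assume \eqref{sub}. Then \eqref{P} is complete if $V$ satisfies {\rm(D)}, and
in particular if $V\in\mathcal V_\Phi$ and \eqref{test} holds. If $N\le4$, it
is complete without any further assumption.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{WI}, Theorem \ref{complete} and
Proposition \ref{orlicz}. Taking for $y$ a boundary point nearest to $x$, we
obtain from \eqref{sub} that $\int_{6Q_x}V\le C\delta(x)^{N-2}$. Thus
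$V\in\mathcal V_\Phi$ for $\Phi(s)=s$. For this function, \eqref{test} means
$4/(N-1)>1$.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{stable}
For arbitrary $V$, problem \eqref{P} is stable if and only if \eqref{uw} holds.
\end{theorem}

\begin{proof}
Since $V_\ep$ is bounded and has compact support, the resolvent identity for
truncated potentials passes to the limit and gives
\begin{equation}\label{res}
K_{V^\ep}(x_0,y)=K_V(x_0,y)+\int_\Om G_{V^\ep}(x_0,x)V_\ep(x)K_V(x,y)\,dx.
\end{equation}

Assume \eqref{uw}. For small $\ep$ and $\eta<\ep$ we use \eqref{der} and Lemma
\ref{coupling} with $V''=V_\eta-V_\ep$, $f_t=K_t$, and $V'=V_\ep$ or $V'=0$.
Here \eqref{prod} holds because $g_t\le G(\cdot,x_0)$ and $K_t\le K(\cdot,y)$.
Letting $\eta\to0$, we get
\[
0\le(K_{V_\ep}-K_V)(x_0,y)\le C\omega_V(2\ep),\qquad
0\le(K-K_{V^\ep})(x_0,y)\le C\omega_V(2\ep).
\]
By the second estimate and \eqref{res}, $K_V(\cdot,y)$ is not identically zero.
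It is therefore positive, and all positive measures are good. By the first
estimate, $K_V(x_0,\cdot)$ is a uniform limit of continuous functions. As $x_0$
is arbitrary, \eqref{red} shows that $u_{\mu_n}\to u_\mu$ pointwise whenever
$\mu_n\to\mu$ weakly*. Interior estimates make the convergence locally uniform.

Conversely, assume stability. Then $K_V(x,y)=u_{\delta_y}(x)$ is continuous in
$y$, and by \eqref{res} so is $K_{V^\ep}(x_0,y)$. As $\ep\downarrow0$, the
function $K_{V^\ep}(\cdot,y)$ increases to a harmonic function lying between
$u_{\delta_y}$ and $K(\cdot,y)$. Since $K(\cdot,y)-u_{\delta_y}$ is the Green
potential of $Vu_{\delta_y}$, the limit is $K(\cdot,y)$. By Dini's theorem,
$K_{V^\ep}(x_0,y)/K(x_0,y)\to1$ uniformly in $y$. We apply Proposition
\ref{upper} to $V^\ep$, noting that $c_{V^\ep}=c_V$ on $\{\delta<\ep/2\}$. It
shows that the contribution of $B_{r_1}(y)$ to $\omega_V(\ep/2)$ tends to $0$
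uniformly. The remaining contribution is $O(\ep)$, because $c_V$ is bounded.
\end{proof}

\Remark Stability also gives convergence in $L^1(\Om)$ and in
$L^1(\Om;V\delta\,dx)$, as in \cite{VY}. The first holds because the Poisson
integrals of the $\mu_n$ are bounded in some $L^q$, $q>1$. The second follows
from Scheff\'e's lemma, on taking for $\zeta$ the first Dirichlet eigenfunction.

\subsection{The planar case}

\begin{theorem}\label{plane}
Let $N=2$. The map $\mu\mapsto u_\mu$ is a homeomorphism from $\Mp$, with the
weak* topology, onto the cone of nonnegative solutions, with locally uniform
convergence, if and only if \eqref{uw} holds.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{stable}. Assume \eqref{uw}. We first
prove (H). By the classical Harnack inequality, only points $x$ with
$\delta(x)$ small need to be considered.

Let $\psi$ minimize $\int_{8Q_x}|\nabla\psi|^2+\int_{4Q_x}V\psi^2$ under the
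condition $\psi-1\in H^1_0(8Q_x)$. Then $0\le\psi\le1$, and $\psi$ is a
solution in $4Q_x$. Divide the plane into squares of side $\delta(x)/100$. In
each square which meets $4Q_x$, choose a point $x_i$ where $c_V$ does not exceed
its mean over the square. The balls $Q_{x_i}$ cover $4Q_x$, and
$2Q_{x_i}\subset8Q_x$. The minimum of the corresponding minimizers in
\eqref{cap}, each extended by $1$, is a competitor for $\psi$. Hence
\[
\int_{8Q_x}|\nabla\psi|^2\le\sum_ic_V(x_i)\le C\delta(x)^{-2}\int_{5Q_x}c_V
\le C\omega_V(2\delta(x)).
\]
We rescale $Q_x$ to $B_1$. By Poincar\'e's inequality, Fubini's theorem and the
Sobolev inequality on circles, there are radii $\rho_1\in(1/2,1)$ and
$\rho_2\in(1,2)$ such that
\begin{equation}\label{circ}
1-\psi\le C\omega_V(2\delta(x))^{1/2}\qquad\text{on }\partial B_{\rho_1}\cup\partial B_{\rho_2}.
\end{equation}

Let $v$ be a positive solution in $B_6$, normalized by $\sup_{B_3}v=2$. By the
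maximum principle, no component of $\{v>1\}\cap B_5$ is relatively compact in
$B_5$. So there is an arc $\gamma\subset\overline B_4\setminus B_3$, joining
$\partial B_3$ to $\partial B_4$, on which $v>1$. Let $h$ be its harmonic
measure in $B_4\setminus\gamma$. By Beurling's projection theorem, $h(0)$ is at
least the corresponding quantity for the segment $[3,4]$. Thus $h\ge c_0$ in
$B_2$, where $c_0>0$ is an absolute constant.

The function $w=h+\psi-1$ satisfies $\Delta w=V_x\psi\ge V_xw$ in
$B_4\setminus\gamma$. It is at most $1$ everywhere, and at most $0$ on
$\partial B_4\setminus\gamma$. Therefore $w\le v$. If $\delta(x)$ is small,
\eqref{circ} gives $v\ge c_0/2$ on both circles. The first circle yields
\eqref{H1}, and the maximum principle in $B_{\rho_2}$ yields \eqref{H2}.

By Theorem \ref{stable}, $K_V(x_0,\cdot)$ is continuous and positive, so it is
bounded below. By Theorem \ref{complete}, $\mu\mapsto u_\mu$ is then a
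continuous bijection. Since $\mu(\bd)\le Cu_\mu(x_0)$, weak* compactness shows
that the inverse is continuous too.
\end{proof}

\section{Solutions whose trace is not a Radon measure}

We construct a subharmonic function which grows very fast along a thin tube
reaching the boundary, and we read the potential from it.

\begin{lemma}\label{tube}
Let $N\ge3$ and $y_0\in\bd$. Let $(e_j)_{j\ge1}$ be a nonincreasing sequence in
$(0,1/2]$ with $e_j\to0$ and $\sum e_j=\infty$. Put
\[
s_0=r_0,\quad s_j=\frac{s_{j-1}}{1+e_j/4},\quad z_j=A_{s_j}(y_0),\quad
\ep_j=e_js_j,\quad D_j=B_{\ep_j}(z_j).
\]
There is a nonnegative $V\in L^\infty_{loc}(\Om)$, vanishing outside
$\bigcup D_j$, which admits a positive solution $u\notin L^1(\Om)$ and
satisfies
\begin{equation}\label{Vb}
\delta(x)^2V(x)\le\Lambda\max_{j:\,x\in D_j}\Big(\frac{j+\log(1/e_j)}{e_j}\Big)^2
\qquad\text{in }\bigcup D_j,
\end{equation}
where $\Lambda\ge1$ depends only on $N$.
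\end{lemma}

\begin{proof}
\emph{Step 1: one block.} Let $m\ge1$ and $0<\tau\le1/8$. Define a convex
$C^{1,1}$ function on $[-m,\infty)$ by
\[
S(t)=\frac{\cosh(t+m)-1}{\sinh m}\quad(-m\le t\le0),\qquad S(t)=S(0)+t\quad(t\ge0).
\]
Then $S(-m)=S'(-m)=0$, and both $S'$ and $S''$ lie between $0$ and
$S+1/\sinh m$. Let $E_\tau(\xi)$ be equal to $|\xi|^{2-N}$ for $|\xi|\ge\tau$,
and to $\frac12\tau^{-N}(N\tau^2-(N-2)|\xi|^2)$ for $|\xi|\le\tau$. The function
$q=4E_\tau+|\xi|^2-6$ is $C^{1,1}$ and radially decreasing in $B_1$, with
$q=-1$ on $\partial B_1$ and $q\ge2$ in $B_{1/2}$. Put $F=m^{-1}S(mq)$ in $B_1$
and $F=0$ elsewhere. Then $F\ge0$ belongs to $C^{1,1}(\R^N)$, and
\[
F\ge2,\qquad\Delta F=\Delta q=2N-4N(N-2)\tau^{-N}\chi_{B_\tau}\qquad\text{in }B_{1/2}.
\]
In $B_1\setminus B_{1/2}$ we have $\Delta F=2NS'(mq)+mS''(mq)|\nabla q|^2$ and
$|\nabla q|\le C(N)$. Consequently, almost everywhere,
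\begin{equation}\label{block}
2N\chi_{B_{1/2}}-4N^2\tau^{-N}\chi_{B_\tau}\le\Delta F
\le C(N)\,m^2\Big(F+\frac1{\sinh m}\Big)\chi_{B_1}.
\end{equation}

\emph{Step 2: the chain.} Let $L=2N8^N$ and $m_j=C_0(j+\log(1/e_j))$. Since
$s_j\ge(8/9)^jr_0$, we can choose $C_0=C_0(N)\ge1$ so that
\[
a:=\sum_j\frac{L^j\ep_j^{2-N}}{\sinh m_j}<\infty.
\]
Let $F_j$ be the block with $m=m_j$ and $\tau=\ep_{j+1}/(8\ep_j)$, and set
\[
f_j(x)=L^j\ep_j^{2-N}F_j\Big(\frac{x-z_j}{\ep_j}\Big),\qquad u=a+\sum_jf_j.
\]
We have $s_j\to0$, and $s_j/2\le\delta\le2s_j$ in $D_j$. So the sum is locally
finite in $\Om$. By \eqref{block} and the choice of $L$,
\[
\Delta f_j\ge2NL^j\ep_j^{-N}\chi_{B_{\ep_j/2}(z_j)}
-2NL^{j+1}\ep_{j+1}^{-N}\chi_{B_{\ep_{j+1}/8}(z_j)}.
\]
As $|z_j-z_{j+1}|=\ep_{j+1}/4$, the negative term is compensated by the
positive term in the bound for $\Delta f_{j+1}$. Hence $V:=\Delta u/u$ is
nonnegative, and it is locally bounded. The upper bound in \eqref{block} gives
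$\Delta u(x)\le Cu(x)\max_{j:\,x\in D_j}(m_j/\ep_j)^2$, which implies
\eqref{Vb}.

Finally $u(z_j)\ge cL^j$, while $\log(1/s_j)=o(j)$ because $e_j\to0$. Thus
$s_j^Nu(z_j)\to\infty$. Since $u$ is subharmonic, it is not integrable.
\end{proof}

The next theorem completes the proof of statements 1 and 2 of the introduction.

\begin{theorem}\label{counter}
Assume that \eqref{test} fails. Then there is a potential $V$ with
\begin{equation}\label{small}
\int_\Om\big(\Phi(\delta^2V)+\delta^2V\big)\,\delta^{-N}dx<\infty
\end{equation}
which admits a positive solution $u\notin L^1(\Om)$. This potential belongs to
$\mathcal V_\Phi$ and satisfies \eqref{sub} and \eqref{ui}, but \eqref{P} is
not complete.
\end{theorem}

\begin{proof}
Since $\Phi(s)\ge\Phi(1)s$ for $s\ge1$, the assumption forces $N\ge5$. For
$k\ge1$ put
\[
\Phi_k=\Phi(16\Lambda4^k),\quad a_k=2^k\Phi_k^{-\frac2{N-1}},\quad
S_k=a_1+\dots+a_k,\quad b_k=\frac{a_k}{S_k}\le1.
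\]
Then $\sum a_k=\infty$. By the Abel--Dini theorem, $\sum b_k=\infty$ and
$\sum b_kS_k^{-(N-1)/2}<\infty$. Let $I=\{k\ge2:b_k\ge2^{-k/2}\}$, so that
$\sum_{k\in I}b_k=\infty$. For $k\in I$ set $n_k=(2^kb_k)^{1/2}$ and
$\eta_k=2^{-k}n_k$. Then
\begin{equation}\label{nk}
2^{k/4}\le n_k\le2^{k/2},\qquad n_k^{-3}\le\eta_k\le2^{-k/2},\qquad
n_k\eta_k^N\Phi_k=b_kS_k^{-\frac{N-1}2}.
\end{equation}
Define $e_j=\max\{\eta_k:k\in I,\ n_k\ge j\}$, and let $k(j)$ be an index which
attains this maximum. The sequence $(e_j)$ is nonincreasing, lies in $(0,1/2]$
and tends to $0$.

Let $I_i=\{k\in I:2^i\le n_k<2^{i+1}\}$ for $i\ge0$. If $I_i$ is nonempty and
$l$ is its least element, then
\[
\sum_{k\in I_i}b_k=\sum_{k\in I_i}2^{-k}n_k^2\le8\cdot4^i2^{-l}
\le8\cdot2^i\eta_l\le8\cdot2^ie_{2^i}.
\]
Hence $\sum_i2^ie_{2^i}=\infty$, which means that $\sum e_j=\infty$.

Let $V$ be given by Lemma \ref{tube}. By \eqref{nk},
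$j+\log(1/e_j)\le4n_{k(j)}$. So every point where $V\ne0$ lies in some $D_j$
for which $\delta^2V\le16\Lambda4^{k(j)}$ at that point. Each $k$ is equal to
$k(j)$ for at most $n_k$ indices $j$. The integral in \eqref{small} is
therefore at most
\[
C\sum_je_j^N\Phi_{k(j)}\le C\sum_{k\in I}n_k\eta_k^N\Phi_k<\infty.
\]
Clearly $V\in\mathcal V_\Phi$. Conditions \eqref{sub} and \eqref{ui} follow
from $K(x,y)\delta(x)\le C\delta(x)^{2-N}$.
\end{proof}

\begin{theorem}\label{counter3}
If $N\ge3$, there is a potential for which \eqref{P} is stable but not complete.
\end{theorem}

\begin{proof}
Let $e(s)$ be a nondecreasing function of $s>0$, with values in $(0,1/2]$ and
$e(0+)=0$. In Lemma \ref{tube} we choose inductively $e_j=e(s_{j-1})$. Then
$s_j\to0$, since otherwise the $e_j$ would be bounded below. Hence $e_j\to0$
and $\sum e_j=\infty$, and the resulting problem is not complete.

If $D_j$ meets $Q_x$, then $s_{j-1}\le4\delta(x)$. So $V\chi_{Q_x}$ vanishes at
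distance greater than $4\delta(x)e(4\delta(x))$ from the normal line at $y_0$.
Therefore $c_V(x)\le C\gamma(48e(4\delta(x)))$, where $\gamma(t)$ is the
supremum, over all lines, of the Newtonian capacity relative to $B_2$ of the
part of $B_1$ within distance $t$ of the line. Since $N\ge3$, $\gamma(t)\to0$
as $t\to0$. We can thus choose $e$ so small that $c_V\le C\delta$. Then
$\omega_V(\ep)\le C\sup_y\int_{\{\delta<\ep\}}|x-y|^{1-N}dx\to0$, and Theorem
\ref{stable} applies.
\end{proof}

\end{document}
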